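\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\mathrm{Ex}}
\newcommand{\id}{\mathbf 1}

\title{Disco aversion and duet expectiles on arbitrary state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellini, Mao, Wang and Wu showed that strictly monotone, continuous and disco-averse preferences are represented by duet expectiles, on a finite space with at least four states or, under a further continuity axiom, on a standard probability space. We remove the monotonicity axiom, the further continuity axiom and all conditions on the state space. On any measurable space, a continuous preference that ranks one sure unit of money above none is disco averse if and only if it is represented by a concave duet expectile of two finitely additive signed measures, or belongs to an explicit family that depends on exactly three states. The monotone members of this family are given by the solvency cones of three-currency markets. We determine when the two measures are positive, countably additive and unique. Under strict monotonicity, a weaker axiom characterizes duet expectiles at all levels in $(0,1)$.

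\medskip\noindent
\textbf{Keywords}: Disappointment aversion, expectiles, finite additivity, non-monotone preferences, solvency cones.
\end{abstract}

\section{Introduction}

Let $\X$ be the space of bounded measurable real functions, called acts, on a measurable space $(\Omega,\F)$, and let $\succsim$ be a weak order on $\X$. Building on \citet{G91}, \citet{BMWW24} attach to an act $X$ its \emph{disappointment event}
\[
D_X=\{\omega\in\Omega: X(\omega)\prec X\},
\]
and call $X$ and $Y$ \emph{disco} (disappointment-concordant) when $D_X=D_Y$. Their axiom of \emph{disco aversion} says that, among equally good additions to $X$, one that is disco with $X$ is the worst. Their main result links this axiom to the \emph{duet expectile} $\ex_\alpha^{P,Q}(X)$, the solution $y$ of
\begin{equation}\label{eq:duet}
\alpha\,\E^P[(X-y)_+]=(1-\alpha)\,\E^Q[(y-X)_+].
\end{equation}
For $P=Q$ this is the expectile of \citet{NP87}.

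That result has three restrictions. First, the state space must be finite with at least four points, or a standard probability space; the authors suggest that standardness may be dispensable. Second, in the infinite case a monotone continuity axiom is imposed. Third, the preference must be strictly monotone. They show by examples that the conclusion fails with three states, and that it fails with any larger finite number of states if monotonicity is only weak. The second example is the first one with irrelevant states added. This leaves open which other preferences appear once the restrictions are lifted.

We answer this question, assuming only continuity and $1\succ0$. What matters is the \emph{rank} of the preference, the largest number of disjoint non-null events. If the rank is not three, disco aversion characterizes concave duet expectiles with finitely additive, possibly signed, $P$ and $Q$ (Theorem \ref{th:main}). If the rank is three, there is one further explicit family, with six real parameters (Theorem \ref{th:three}). The omitted axioms then have separate roles: monotonicity says that $P$ and $Q$ are positive, and monotone continuity says that they are countably additive (Proposition \ref{pr:ident}). In particular, the theorem of \citet{BMWW24} holds on every probability space whose $L^\infty$ has dimension at least four (Corollary \ref{co:Linf}). We also characterize strictly monotone duet expectiles for all $\alpha\in(0,1)$ (Theorem \ref{th:DI}), and carry the classification to the setting of \citet{AA63} (Theorem \ref{th:AA}).

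The closest later work is \citet{BMMWW25}, which succeeds the 2024 paper and uses a version of the same axiom, called disappointment hedging. It treats general outcomes in a Savage framework. Its main axiomatization assumes probabilistic sophistication on a nonatomic space and yields expectiles of a single probability. No such assumption is made here. \citet{HLW26} apply duet expectiles to insurance design. The cones in our three-state family are, in the monotone case, the solvency cones of \citet{K99} and \citet{S04}.

Section \ref{sec:axioms} lists the axioms, and Sections \ref{sec:main}--\ref{sec:AA} state the results. Section \ref{sec:overview} explains the method and Section \ref{sec:concl} concludes. Proofs and counter-examples are in the appendices.

\section{Setting and axioms}\label{sec:axioms}

The space $\X$ carries the supremum norm, and real numbers are identified with constant acts. A \emph{preference} is a complete and transitive relation on $\X$. The classification uses three axioms.

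\renewcommand\theaxiom{ND}
\begin{axiom}[Non-degeneracy]\label{ax:ND} $1\succ0$. \end{axiom}
\renewcommand\theaxiom{C}
\begin{axiom}[Continuity]\label{ax:C} The set $\{(X,Y):X\succsim Y\}$ is closed in $\X\times\X$. \end{axiom}
\renewcommand\theaxiom{DA}
\begin{axiom}[Disco aversion]\label{ax:DA} $X+Y'\succsim X+Y$ whenever $D_X=D_Y$ and $Y'\sim Y$. \end{axiom}

The next two axioms are optional, and serve to single out subclasses.

\renewcommand\theaxiom{M}
\begin{axiom}[Monotonicity]\label{ax:M} $X\ge Y$ implies $X\succsim Y$. \end{axiom}
\renewcommand\theaxiom{WMC}
\begin{axiom}[Weak monotone continuity]\label{ax:WMC} For every $m\in\R$ and all events $A_n\downarrow\varnothing$, some $n$ satisfies $m\id_{A_n}+\id_{A_n^c}\succ0$. \end{axiom}

An event $A$ is \emph{null} if $X+Z\id_A\sim X$ for all $X,Z\in\X$. The \emph{rank} of $\succsim$ is the supremum of the sizes of finite families of disjoint non-null events. An event $A$ is \emph{favourable} if $\id_A\succ0$ or $-\id_A\succ0$.

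A \emph{charge} is a bounded, finitely additive real function on $\F$, and $\E^P$ is the integral with respect to a charge $P$. A \emph{probability charge} is a nonnegative charge of total mass one. It is a \emph{$0$--$1$ charge} if it takes only the values $0$ and $1$, as a point mass does. We write $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$.

A triple $(\alpha,P,Q)$ is \emph{admissible} if $P$ and $Q$ are charges of total mass one, $\alpha\in(0,1/2]$, and $\alpha P\le(1-\alpha)Q$. Put
\[
R=\frac{1-\alpha}{\alpha}\,Q-P,\qquad\text{so that}\qquad \alpha=\frac1{2+R(\Omega)},\quad Q=\frac{P+R}{1+R(\Omega)}.
\]
Thus admissible triples correspond one-to-one to \emph{admissible pairs} $(P,R)$, that is, pairs of charges with $P(\Omega)=1$ and $R\ge0$. Equation \eqref{eq:duet} reads $F(X-y)=0$, where
\begin{equation}\label{eq:F}
F(X)=\E^P[X]-\E^R[X_-].
\end{equation}
The continuous function $y\mapsto F(X-y)=\E^P[X]-y-\E^R[(y-X)_+]$ decreases at rate at least one. Hence $\ex_\alpha^{P,Q}$ is well defined, even for signed $P$ and $Q$. We call it an \emph{admissible duet expectile}.

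\section{Representation results}\label{sec:main}

\subsection{The general case}

\begin{theorem}\label{th:main}
Let $(\Omega,\F)$ be any measurable space and let $\succsim$ be a preference whose rank is not three. Axioms \ref{ax:ND}, \ref{ax:C} and \ref{ax:DA} hold if and only if there is an admissible triple $(\alpha,P,Q)$ such that
\[
X\succsim Y\iff \ex_\alpha^{P,Q}(X)\ge\ex_\alpha^{P,Q}(Y).
\]
\end{theorem}

The ``if'' part holds for every rank. The further properties of the representation are as follows.

\begin{proposition}\label{pr:ident}
Let $\succsim$ be represented by $\ex_\alpha^{P,Q}$, with $(\alpha,P,Q)$ admissible.
\begin{enumerate}
\item[(i)] Axiom \ref{ax:M} holds if and only if $P$ and $Q$ are probability charges.
\item[(ii)] Axiom \ref{ax:WMC} holds if and only if $P$ and $Q$ are countably additive.
\item[(iii)] Let the rank be at least three. If there are two disjoint favourable events, the triple is unique. Otherwise there is a $0$--$1$ charge $\delta$ such that the admissible pairs representing $\succsim$ are exactly the pairs $(P,R+t\delta)$ with $t\in\R$ and $R+t\delta\ge0$.
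\end{enumerate}
\end{proposition}

So $P$ is always identified in rank at least three. Under Axiom \ref{ax:M}, an event $A$ is favourable exactly when $P(A)>0$, and the whole triple is then identified unless $P$ is a $0$--$1$ charge.

\subsection{The case of three states}\label{sec:three}

Call the vectors $\pm e_i$ in $\R^n$ the \emph{bets on state $i$}. An \emph{exchange system} on $\R^3$ has the following ingredients. There is a set $G$ of two or three bets on different states, called good; the remaining bets form the set $B$ and are called bad. For $g\in G$ and $b\in B$ with $b\ne-g$ there is a rate $\pi(g,b)>0$, so there are six rates in all. They satisfy
\begin{equation}\label{eq:triangle}
\pi(g,b)\le\pi(g,-g')\,\pi(g',b)\quad\text{for $g,g'\in G$ and $b\in B$ on three different states.}
\end{equation}
Let $K_\pi$ be the convex cone generated by $G$ and the six vectors
\[
h(g,b)=\pi(g,b)\,g+b .
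\]
Thus $\pi(g,b)$ is the amount of $g$ that just compensates one unit of $b$. We finally require $(1,1,1)$ to be interior to $K_\pi$, and put
\[
T_\pi(x)=\max\{y\in\R:x-y(1,1,1)\in K_\pi\}.
\]
An \emph{exchange functional} on $\X$ is a map
\begin{equation}\label{eq:exch}
X\mapsto T_\pi\big(\E^{\delta_1}[X],\E^{\delta_2}[X],\E^{\delta_3}[X]\big),
\end{equation}
where $\delta_1,\delta_2,\delta_3$ are distinct $0$--$1$ charges.

\begin{theorem}\label{th:three}
A preference of rank three satisfies Axioms \ref{ax:ND}, \ref{ax:C} and \ref{ax:DA} if and only if it is represented by an admissible duet expectile or an exchange functional. Every exchange functional represents a preference of rank three, which is monotone if and only if $G=\{e_1,e_2,e_3\}$. It is an admissible duet expectile if and only if
\begin{equation}\label{eq:cycle}
\begin{cases}
\pi_{12}\pi_{23}\pi_{31}=\pi_{21}\pi_{32}\pi_{13},&\text{when }G=\{g_1,g_2,g_3\}\text{ and }\pi_{ij}=\pi(g_i,-g_j),\\
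\pi(g,b)\pi(g',-b)=\pi(g',b)\pi(g,-b),&\text{when }G=\{g,g'\}\text{ and }\pm b\in B.
\end{cases}
\end{equation}
\end{theorem}

When $G=\{e_1,e_2,e_3\}$, the interiority requirement is automatic and \eqref{eq:triangle} says $\pi_{ij}\le\pi_{ik}\pi_{kj}$. Then $(\pi_{ij})$ is a bid--ask matrix and $K_\pi$ is its solvency cone, in the terminology of \citet{S04}. The three-state example of \citet{BMWW24} has $\pi_{12}=\pi_{13}=\pi_{32}=2$ and $\pi_{21}=\pi_{23}=\pi_{31}=1$, so the two sides of \eqref{eq:cycle} are $2$ and $4$.

\subsection{Monotone preferences}

\begin{corollary}\label{co:mono}
On any measurable space, a preference that is not total indifference satisfies Axioms \ref{ax:M}, \ref{ax:C} and \ref{ax:DA} if and only if it is represented either by an admissible duet expectile of two probability charges, or by an exchange functional with $G=\{e_1,e_2,e_3\}$.
\end{corollary}

Now let $(\Omega,\F,\p)$ be a probability space and consider preferences on $L^\infty(\p)$. The norm is then the essential supremum, and disappointment events are compared up to $\p$-null sets. Let $\mathcal P(\p)$ be the set of probability charges that vanish exactly on the $\p$-null sets.

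\renewcommand\theaxiom{SM}
\begin{axiom}[Strict monotonicity]\label{ax:SM} $X\succ Y$ whenever $X\ge Y$ and $\p(X>Y)>0$. \end{axiom}

\begin{corollary}\label{co:Linf}
Let $\dim L^\infty(\p)\ge4$. A preference on $L^\infty(\p)$ satisfies Axioms \ref{ax:SM}, \ref{ax:C} and \ref{ax:DA} if and only if it is represented by $\ex_\alpha^{P,Q}$ for an admissible triple with $P,Q\in\mathcal P(\p)$. The triple is unique. Axiom \ref{ax:WMC} holds in addition if and only if $P$ and $Q$ are countably additive.
\end{corollary}

This contains Theorems 1 and 2 of \citet{BMWW24}. It also covers countable, partly atomic and non-separable spaces.

\section{Disco independence}\label{sec:DI}

Disco aversion forces $\alpha P\le(1-\alpha)Q$, and the opposite attitude forces the opposite inequality. The remaining duet expectiles are described by the following axiom, which is a consequence of either attitude.

\renewcommand\theaxiom{DI}
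\begin{axiom}[Disco independence]\label{ax:DI} $X+Y\sim X+Y'$ whenever $D_X=D_Y=D_{Y'}$ and $Y\sim Y'$. \end{axiom}

\begin{theorem}\label{th:DI}
Let $\dim L^\infty(\p)\ge4$. A preference on $L^\infty(\p)$ satisfies Axioms \ref{ax:SM}, \ref{ax:C} and \ref{ax:DI} if and only if it is represented by $\ex_\alpha^{P,Q}$ for some $\alpha\in(0,1)$ and $P,Q\in\mathcal P(\p)$. The triple is unique.
\end{theorem}

The role of Axiom \ref{ax:DI} is analogous to that of comonotonic independence in \citet{S89}: it gives the functional form without fixing an attitude towards hedging.

\section{The Anscombe--Aumann framework}\label{sec:AA}

Let $\mathcal C$ be a convex set, and let acts be the measurable maps $f:\Omega\to\mathcal C$ with finitely many values. We consider weak orders represented by $f\mapsto I(u(f))$, where $u:\mathcal C\to\R$ is affine and non-constant, and $I$ is a monotone, norm-continuous functional on the simple $u(\mathcal C)$-valued functions with $I(c)=c$ for constants. By Proposition 1 of \citet{CGMMS11}, these are the non-trivial weak orders that are monotone, Archimedean, and satisfy independence on constant acts. Disappointment events are defined as before.

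\renewcommand\theaxiom{AA-DA}
\begin{axiom}[Disco aversion]\label{ax:AADA}
If $D_f=D_{f'}$ and $f''\sim f'$, then $\lambda f+(1-\lambda)f''\succsim\lambda f+(1-\lambda)f'$ for all $\lambda\in(0,1)$.
\end{axiom}

\begin{theorem}\label{th:AA}
On any measurable space, such a weak order satisfies Axiom \ref{ax:AADA} if and only if $I$ is the restriction of one of the functionals in Corollary \ref{co:mono}.
\end{theorem}

Compared with Theorems 5 and 6 of \citet{BMWW24}, strict monotonicity, monotone continuity and the conditions on $\Omega$ are no longer needed.

\section{Overview of the proofs}\label{sec:overview}

There are three steps. First, we show that a certainty equivalent exists and is superadditive and additive on disco acts. \citet{BMWW24} obtain these properties by perturbing with small multiples of indicators, which relies on strict monotonicity. We use instead a telescoping argument based on the fact that every act is disco with itself.

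Second, on a finite space we show that the acts indifferent to zero form a convex set in each \emph{closed} orthant. The preference is then encoded by the rates at which good bets compensate bad ones, and it is a duet expectile exactly when these rates are ratios of weights. Calibrating by two-state acts, and using a fourth state for consistency, are ideas from their proof. The new point is that the argument works when bets of either sign may be good, bad or neutral.

Third, we glue the representations over all finite measurable partitions, which replaces their martingale argument. The weight that a finite partition fails to identify is handled by a boundedness argument on a maximal ideal.

\section{Conclusion}\label{sec:concl}

Continuity and disco aversion alone produce the two-measure structure of duet expectiles, on every state space, once $1\succ0$. The only exceptions have rank three, and they are all exchange functionals. The case $1\prec0$ follows by a change of sign. We do not classify the non-monotone preferences with $1\sim0$, for which all sure amounts are indifferent (Example \ref{ex:ND}), nor the preferences that satisfy Axiom \ref{ax:DI} without strict monotonicity.

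\appendix

\section{Full proofs}

\subsection{Certainty equivalents}

A \emph{disco functional} is a Lipschitz, positively homogeneous and superadditive map $U:\X\to\R$ such that $U(X+m)=U(X)+m$ for $m\in\R$, and such that, for simple $X$ and $Y$,
\begin{equation}\label{eq:add}
\{X<U(X)\}=\{Y<U(Y)\}\ \Longrightarrow\ U(X+Y)=U(X)+U(Y).
\end{equation}

\begin{lemma}\label{le:CE}
Axioms \ref{ax:ND}, \ref{ax:C} and \ref{ax:DA} hold if and only if $\succsim$ is represented by a disco functional satisfying \eqref{eq:add} for all acts.
\end{lemma}

\begin{proof}
Given such a functional, Axioms \ref{ax:ND} and \ref{ax:C} are clear. For disco $X,Y$ and $Y'\sim Y$ we have $U(X+Y')\ge U(X)+U(Y)=U(X+Y)$. Conversely, assume the axioms. By Axiom \ref{ax:C}, the relation $\succ$ is open.

\emph{Step 1: constants.} Any two constants are disco, so $a\sim b$ implies $a+c\sim b+c$. Hence $H=\{a\in\R:a\sim0\}$ is a closed subgroup of $\R$, and $a\sim b$ if and only if $a-b\in H$. By Axiom \ref{ax:ND}, $H\ne\R$. If $H=d\mathbb Z$ with $d>0$, the open sets $\{a:a+d/2\succ a\}$ and $\{a:a+d/2\prec a\}$ partition $\R$ and are exchanged by the shift $a\mapsto a+d/2$. This contradicts connectedness, so $H=\{0\}$. The set $\{(a,b):a>b\}$ is connected and $1\succ0$, so $a>b$ implies $a\succ b$.

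\emph{Step 2: translations.} Put $U(X)=\sup\{c\in\R:X\succsim c\}\in[-\infty,\infty]$. For real $c$, we have $U(X)>c$ if and only if $X\succ c$, and $U(X)<c$ if and only if $X\prec c$. Thus $U$ is continuous, and $X\sim U(X)$ on the open set $\mathcal E=\{|U|<\infty\}$. We shall use the following observation twice. If a compact segment meets $\mathcal E$, and $U$ is bounded on the intersection, then the segment lies in $\mathcal E$, since the intersection is relatively open and closed.

Let $X\in\mathcal E$. The constants $m$ and $U(X)$ are disco, so $U(X+m)\ge U(X)+m$. If $X+m\in\mathcal E$, the same inequality for $X+m$ and $-m$ gives equality. By the observation, $X+m\in\mathcal E$ for all $m$. If $X\notin\mathcal E$, it follows that no $X+m$ is in $\mathcal E$, and $U(X+m)=U(X)$ by continuity. So $U(X+m)=U(X)+m$ on all of $\X$.

\emph{Step 3: superadditivity.} Let $X,Y\in\mathcal E$. The act $X$ is disco with itself and indifferent to $Y+U(X)-U(Y)$. Axiom \ref{ax:DA} gives
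\begin{equation}\label{eq:delta}
U(X+Y)-U(Y)\ge\Delta(X):=U(2X)-U(X).
\end{equation}
Suppose that $tX\in\mathcal E$ for all $t\in[0,2]$. For $Z=2^{-k}X$ with $k\ge0$, apply \eqref{eq:delta} to the pairs $(Z/2,Z)$ and $(Z/2,3Z/2)$ and add. This gives $\Delta(Z)\ge2\Delta(Z/2)$. By continuity at zero,
\[
U(X)=\sum_{k\ge1}\Delta(2^{-k}X)\le\sum_{k\ge1}2^{-k}\Delta(X)=\Delta(X)\le U(X),
\]
where the last inequality is \eqref{eq:delta} with $Y=0$. Hence, for such $X$,
\begin{equation}\label{eq:super}
U(2X)=2U(X)\qquad\text{and}\qquad U(X+Y)\ge U(X)+U(Y)\quad\text{for all }Y\in\mathcal E.
\end{equation}
Choose $r>0$ with $|U(X)|\le1$ for $\|X\|\le2r$. If $\|X\|\le r$ and $Y,X+Y\in\mathcal E$, then \eqref{eq:super} for $X$ and for $-X$ gives $|U(X+Y)-U(Y)|\le1$. By the observation, $\mathcal E$ contains the ball of radius $r$ around each of its points. So $\mathcal E=\X$, $U$ represents $\succsim$, and \eqref{eq:super} holds for all acts.

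\emph{Step 4: the other properties.} For integers $1\le k\le2^j$, superadditivity gives $U(kX)\ge kU(X)$ and $2^jU(X)=U(2^jX)\ge U(kX)+(2^j-k)U(X)$. Hence $U(kX)=kU(X)$, and continuity yields positive homogeneity. Next, $U(X)-U(Y)\ge U(X-Y)\ge-\|X-Y\|/r$, so $U$ is Lipschitz. Finally, for disco $X,Y$, Axiom \ref{ax:DA} with $Y'=U(Y)$ gives $U(X+Y)\le U(X)+U(Y)$.
\end{proof}

\subsection{Finite state spaces}

Let $U:\R^n\to\R$ be positively homogeneous. A bet $z$ is \emph{good} if $U(z)>0$ and \emph{bad} if $U(z)<0$. Let $G$ and $B$ be the sets of good and bad bets. A state is \emph{essential} if it carries a bad bet. We call $U$ \emph{regular} if
\begin{enumerate}
\item[(a)] some $e_i$ is good;
\item[(b)] for $g\in G$ and $x\in\R^n$, the map $t\mapsto U(x+tg)$ is an increasing bijection of $\R$;
\item[(c)] if $U(x)=U(y)=0$ and $x_jy_j\ge0$ for all $j$, then $U(x+y)=0$.
\end{enumerate}

\begin{lemma}\label{le:regular}
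Every disco functional on $\R^n$ is regular.
\end{lemma}

\begin{proof}
(a) Suppose that $U(e_i)\le0$ for all $i$. The vectors $e_i-U(e_i)$ are nonnegative and have value zero. By \eqref{eq:add}, so does their sum. But the sum is the constant $1-\sum_iU(e_i)\ge1$.

(b) For $t>s$ we have $U(x+tg)\ge U(x+sg)+(t-s)U(g)$, and $U$ is continuous.

(c) Say $e_1$ is good. For $t\in[0,1]$, let $z_t$ be the unique zero of $U$ that agrees with $(1-t)x+ty$ outside state $1$, and let $c(t)$ be its first coordinate. Then $z_0=x$ and $z_1=y$. The function $c$ is convex because $U$ is concave. It is continuous by the inequality in the proof of (b) and the Lipschitz property. It suffices to prove that $c$ is affine, as then $z_{1/2}=(x+y)/2$.

The signs of the other coordinates of $z_t$ do not depend on $t\in(0,1)$. So if $0<s<t<1$, and $c(s),c(t)$ are both negative or both nonnegative, then $z_s$ and $z_t$ are disco. In that case $U$ vanishes on the segment between them, and $c$ is affine on $[s,t]$.

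Let $J=\{t\in(0,1):c(t)<0\}$, an open interval. If $J$ is empty or equals $(0,1)$, we are done. Otherwise $J=(t_0,t_1)$, and by symmetry we may assume $t_1<1$, so that $c(t_1)=0$. As $c$ is affine on $[t_0,t_1]$ and negative inside, $c(t_0)<0$, which forces $t_0=0$. Convexity then gives $c(1)>0$. Thus $x_1y_1=c(0)c(1)<0$, a contradiction.
\end{proof}

Let $U$ be regular. By (b), $-G\subseteq B$. For $g\in G$ and $b\in B$ with $b\ne-g$, there is a unique $\pi(g,b)>0$ such that $h(g,b)=\pi(g,b)g+b$ has value zero. Join each such pair by an edge, to obtain the \emph{rate graph} on $G\cup B$. We say that the rates \emph{factor} if there is $w:G\cup B\to(0,\infty)$ with $\pi(g,b)=w(b)/w(g)$ on all edges. An \emph{index} of $U$ is a function that is linear on each closed orthant and has the same sign as $U$ at every point.

\begin{lemma}\label{le:index}
Let $U$ be regular.
\begin{enumerate}
\item[(i)] If at least four states are essential, the rates factor.
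\item[(ii)] The indices of $U$ are exactly the functions $F$, linear on each closed orthant, that equal $w$ on $G$, $-w$ on $B$ and $0$ on the other bets, for some $w$ that factors the rates.
\item[(iii)] If at least three states are essential and the rates factor, then $w$ is unique up to a common factor, except that $w(-e_i)$ is arbitrary when $G=\{e_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g,g'\in G$ and $b,b'\in B$ lie on four different states, and put $\lambda=\pi(g',b)/\pi(g',b')$. By (c), the vectors
\[
h(g,b)+\lambda h(g',b')\qquad\text{and}\qquad h(g',b)+\lambda h(g,b')
\]
have value zero. They differ only by a multiple of $g$, so they are equal by (b). Thus $\pi(g,b)/\pi(g',b)=\pi(g,b')/\pi(g',b')$. The same identity holds for $b'=-b$, as one sees by passing through a bad bet on a fourth state. Hence
\[
\rho(g,g')=\pi(g,b)/\pi(g',b)
\]
does not depend on the choice of $b\in B$ outside the states of $g$ and $g'$. Any three good bets admit a common such $b$, so $\rho(g,g')\rho(g',g'')=\rho(g,g'')$. Fix $g_0\in G$ and put $w(g)=\rho(g_0,g)$. Then $\pi(g,b)w(g)$ is the same for all neighbours $g$ of $b$. Call it $w(b)$, and choose $w(b)$ arbitrarily if $b$ has no neighbour.

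(ii) An index vanishes at each $h(g,b)$, so it has the stated form. Conversely, let $F$ have that form. Write $x=\sum_zc_zz$ with $c_z\ge0$, where $z$ runs over the bets of a closed orthant containing $x$. Put $s=\sum_gc_gw(g)$. If $s>0$, comparing coefficients gives
\begin{equation}\label{eq:dec}
x=\sum_{g,b}\frac{c_gw(g)c_b}{s}\,h(g,b)+\frac{F(x)}{s}\sum_gc_gg+\sum_{z\notin G\cup B}c_zz ,
\end{equation}
with all sums over bets of that orthant. If $s=0$ and $F(x)\ge0$, then $x$ equals the last sum. So if $F(x)=0$, then $x$ is a sum of zeros of $U$ from one closed orthant, and $U(x)=0$ by (c). For arbitrary $x$ and $g\in G$, the maps $t\mapsto F(x+tg)$ and $t\mapsto U(x+tg)$ are therefore increasing bijections with the same zero. They have the same sign at $t=0$.

(iii) If $|G|\ge2$, every bad bet has a neighbour and any two good bets have a common neighbour, so the rate graph is connected. If $G=\{e_i\}$, it is a star together with the isolated vertex $-e_i$.
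\end{proof}

\begin{lemma}\label{le:finite}
A disco functional $U$ on $\R^n$ is an admissible duet expectile if and only if its rates factor. They do so unless exactly three states are essential. If they factor and at least three states are essential, the admissible pair $(P,R)$ is unique, except that $R(\{i\})\ge0$ is arbitrary when $G=\{e_i\}$.
\end{lemma}

\begin{proof}
For an admissible duet expectile, \eqref{eq:F} is an index, so the rates factor. Conversely, any index can be scaled so that $F(1)=1$. It then has the form \eqref{eq:F}, with
\[
P(\{j\})=F(e_j),\qquad R(\{j\})=-F(e_j)-F(-e_j),
\]
and $F(x-U(x))=0$. It remains to arrange that $R\ge0$. Clearly $R(\{j\})\ge0$ if state $j$ carries no good bet. There are three cases.

If $G=\{e_i\}$, the rate graph is a forest, so the rates factor. We may choose $w(-e_i)$ to be any number at least $w(e_i)$.

Suppose that $|G|\ge2$ and exactly two states are essential. Then $G=\{g,g'\}$ and $B=\{-g,-g'\}$. Put $p=\pi(g,-g')$ and $p'=\pi(g',-g)$. The vector $h(g,-g')+p\,h(g',-g)=(pp'-1)g'$ has nonnegative value, so $pp'\ge1$. The weights $w(g)=1$, $w(g')=w(-g')=p$ and $w(-g)=pp'$ factor the rates and give $R\ge0$.

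Suppose that $|G|\ge2$, at least three states are essential, and the rates factor. Let state $j$ carry a good bet. Choose $g\in G$ and $b\in B$ on two further states. For large $M$ there are $a_\pm>0$ such that $x_\pm=\pm e_j+a_\pm g+Mb$ satisfy $F(x_\pm)=0$. Then $U(x_++x_-)\ge0$ by superadditivity, so $R(\{j\})=F(x_++x_-)\ge0$.

The remaining assertions follow from Lemma \ref{le:index}(i) and (iii).
\end{proof}

\begin{lemma}\label{le:three}
For an exchange system, $T_\pi$ is a disco functional on $\R^3$ with the given good bets, bad bets and rates. These rates factor if and only if \eqref{eq:cycle} holds. Every disco functional on $\R^3$ whose rates do not factor equals some $T_\pi$.
\end{lemma}

\begin{proof}
Let $G$, $B$ and $\pi$ be as in Section \ref{sec:three}, for now without the interiority requirement, and write $K=K_\pi$. The three bets of a closed orthant $O$ span a forest in the rate graph. So there is a linear function $\ell_O$ that is positive on the good bets in $O$, negative on the bad bets in $O$, and zero on the vectors $h(g,b)$ in $O$. We claim that
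\begin{equation}\label{eq:claim}
K\cap O=\{x\in O:\ell_O(x)\ge0\},\qquad \partial K\cap O=\{x\in O:\ell_O(x)=0\}.
\end{equation}

If $x\in O$ and $\ell_O(x)\ge0$, then $x\in K$ by \eqref{eq:dec}, applied with $\ell_O$ in place of $F$. Conversely, let $x\in K\cap O$. Write $x$ as a nonnegative combination of the generators, with the smallest possible sum of coefficients on the vectors $h(g,b)$. Suppose that two generators in use have opposite signs in some state. Then they appear on the left of one of the identities
\begin{align*}
g'+h(g,-g')&=\pi(g,-g')\,g,\\
\pi(g',b)\,h(g,-g')+h(g',b)&=h(g,b)+\big(\pi(g,-g')\pi(g',b)-\pi(g,b)\big)g,\\
\pi(g',-g)\,h(g,-g')+h(g',-g)&=\big(\pi(g,-g')\pi(g',-g)-1\big)g,\\
h(g,b)+h(g',-b)&=\pi(g,b)\,g+\pi(g',-b)\,g'.
\end{align*}
In the second line $b$ lies on the third state. In the last line $\pm b\in B$, and $g=g'$ is allowed. All coefficients on the right are nonnegative by \eqref{eq:triangle}; for the third line, multiply \eqref{eq:triangle} by the same inequality with $g$ and $g'$ exchanged. Replacing a small multiple of the left side by the right side lowers the minimized sum, which is impossible. So there is no cancellation, all generators in use lie in $O$, and $\ell_O(x)\ge0$. This proves the first half of \eqref{eq:claim}.

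Each good bet $g$ is interior to $K$, because $g+\varepsilon z\in K$ for every bet $z$ and small $\varepsilon>0$. If $x\in O$ and $\ell_O(x)>0$, then \eqref{eq:dec} contains a positive multiple of a good bet, so $x$ is interior. If $x\in O\setminus\{0\}$ and $\ell_O(x)=0$, then $O$ contains a bad bet $b$, and $x+\varepsilon b\notin K$. Also $0\in\partial K$, since bad bets are not in $K$. This proves \eqref{eq:claim}.

Now suppose that $(1,1,1)$ is interior to $K$. As $K$ is a closed convex cone different from $\R^3$, the map $T_\pi$ is finite, Lipschitz, positively homogeneous, superadditive and translation invariant. It is positive on the interior of $K$, zero on $\partial K$, and negative elsewhere. Hence \eqref{eq:claim} gives \eqref{eq:add}, and shows that the bets and rates are as stated. The rate graph has exactly one cycle: it is a hexagon if $|G|=3$, and a quadrilateral with two pendant edges if $|G|=2$. The rates factor exactly when the two alternating products along the cycle agree, which is \eqref{eq:cycle}.

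Finally, let $U$ be a disco functional on $\R^3$ whose rates do not factor. Its rate graph has a cycle. This requires $|G|\ge2$ and, when $|G|=2$, that both bets on the third state be bad. So $B$ is the complement of $G$. The left side of the second identity above has nonnegative value, which by (b) gives \eqref{eq:triangle}. Thus \eqref{eq:claim} holds for $K=K_\pi$. Superadditivity gives $U\ge0$ on $K$, while \eqref{eq:claim}, \eqref{eq:dec} and (c) give $U=0$ on $\partial K$. If $x\notin K$ and $g\in G$, then $x+tg\in\partial K$ for some $t>0$, because $g$ is interior to $K$. Hence $U(x)<0$. Therefore $K=\{U\ge0\}$. It follows that $(1,1,1)$ is interior to $K$ and $U=T_\pi$.
\end{proof}

\subsection{Theorems \ref{th:main} and \ref{th:three}, and Proposition \ref{pr:ident}}

Let $U$ be a disco functional on $\X$. Null events, favourable events and the rank refer to the preference that it represents. Partitions are finite and measurable, with nonempty cells. On the acts that are constant on the cells of a partition, $U$ is a disco functional on some $\R^n$.

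Call an event $A$ \emph{essential} if $U(\id_A)<0$ or $U(-\id_A)<0$. If $A$ is not essential, superadditivity gives $U(\pm\id_A)=0$, and then $U(X+t\id_A)=U(X)$ for all $X$ and $t$. This has two consequences. An essential event that is a union of cells contains an essential cell. Also, since simple acts are dense, an event is null exactly when it has no essential subevent. So the rank is the supremum of the numbers of essential cells of partitions.

\begin{lemma}\label{le:glue}
Let $k\ge3$, and let $\mathfrak P$ be the family of partitions with at least $k$ essential cells. Suppose that $\mathfrak P\ne\varnothing$ and that $U$ is an admissible duet expectile on each member of $\mathfrak P$. Then $U$ is an admissible duet expectile on $\X$, and the conclusion of Proposition \ref{pr:ident}(iii) holds.
\end{lemma}

\begin{proof}
The family $\mathfrak P$ is closed under refinement. For $\Pi\in\mathfrak P$, choose a representing pair $(P_\Pi,R_\Pi)$. A pair for a finer partition restricts to a pair for a coarser one. By Lemma \ref{le:finite}, the $P_\Pi$ are therefore restrictions of one finitely additive function $P$ on $\F$. From \eqref{eq:F} we get $U(\id_A)\le P(A)\le-U(-\id_A)$, so $P$ is bounded.

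Let $A$ be a union of cells of $\Pi\in\mathfrak P$. It is favourable exactly when $P(A)>0$ or $P(A)+R_\Pi(A)<0$. Hence, if $A$ is favourable, it contains a favourable cell.

Suppose first that there are two disjoint favourable events. Then all sufficiently fine partitions have two favourable cells. On these, $R_\Pi$ is unique by Lemma \ref{le:finite}, so the $R_\Pi$ are restrictions of one nonnegative charge $R$. The pair $(P,R)$ represents $U$ on simple acts, and it is the only pair that does so.

Otherwise each $\Pi\in\mathfrak P$ has exactly one favourable cell $A_\Pi$, and $A_{\Pi'}\subseteq A_\Pi$ when $\Pi'$ refines $\Pi$. For an event $A$, choose $\Pi\in\mathfrak P$ of which $A$ is a union of cells, and put $\delta(A)=1$ if $A_\Pi\subseteq A$ and $\delta(A)=0$ otherwise. This defines a $0$--$1$ charge. On the ideal $\mathcal I=\{A:\delta(A)=0\}$, Lemma \ref{le:finite} shows that $R_0(A)=R_\Pi(A)$ is well defined, nonnegative and additive.

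We claim that $s=\sup_{\mathcal I}R_0$ is finite. If not, we can choose inductively disjoint $C_1,C_2,\ldots\in\mathcal I$ with $R_0(C_j)\ge1$. The events $\bigcup_jC_{2j}$ and $\bigcup_jC_{2j-1}$ are disjoint, so one of them belongs to $\mathcal I$. Its $R_0$-value exceeds every integer, which is absurd.

Put $R(A)=R_0(A)$ for $A\in\mathcal I$, and $R(A)=s-R_0(A^c)$ otherwise. This is a nonnegative charge. It agrees with $R_\Pi$ on each cell except possibly $A_\Pi$. By Lemma \ref{le:finite}, an admissible pair represents $U$ on simple acts exactly when its first component is $P$ and its second agrees with $R$ on $\mathcal I$. The charges vanishing on $\mathcal I$ are the multiples of $\delta$, which gives the stated description.

In both cases the representation extends from simple acts to $\X$. Indeed, $F(X-U(X))=0$ for simple $X$, and both $F$ and $U$ are continuous.
\end{proof}

\begin{proposition}\label{pr:class}
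The disco functionals on $\X$ are exactly the admissible duet expectiles and the exchange functionals. All of them satisfy \eqref{eq:add} for all acts. Exchange functionals have rank three.
\end{proposition}

\begin{proof}
Consider an admissible duet expectile. The function $F$ in \eqref{eq:F} is Lipschitz, positively homogeneous and superadditive, and $F(X+Y)=F(X)+F(Y)$ when $\{X<0\}=\{Y<0\}$. Since $y\mapsto F(X-y)$ decreases at rate at least one, its zero is a disco functional satisfying \eqref{eq:add} for all acts.

For an exchange functional $U$, only \eqref{eq:add} and the rank need checking. Let $U(X)=U(Y)=0$ and $\{X<0\}=\{Y<0\}=D$. The numbers $\E^{\delta_i}[X]$ and $\E^{\delta_i}[Y]$ are both nonpositive if $\delta_i(D)=1$, and both nonnegative otherwise. So $U(X+Y)=0$, by property (c) of $T_\pi$. Three distinct $0$--$1$ charges are separated by a partition $\{A_1,A_2,A_3\}$ with $\delta_i(A_i)=1$. Its cells are essential, and an event on which all $\delta_i$ vanish is null. Hence the rank is three.

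Conversely, let $U$ be a disco functional. If its rank is at least four, apply Lemma \ref{le:finite} and then Lemma \ref{le:glue} with $k=4$. If its rank is $n\le3$, choose a partition $\{A_1,\dots,A_n\}$ into non-null events. The null events form an ideal, and no $A_i$ splits into two non-null events. So we obtain distinct $0$--$1$ charges by setting $\delta_i(A)=1$ exactly when $A\cap A_i$ is non-null. A simple act $X$ agrees with $\sum_i\E^{\delta_i}[X]\id_{A_i}$ outside a null event. By continuity,
\[
U(X)=V\big(\E^{\delta_1}[X],\dots,\E^{\delta_n}[X]\big)\quad\text{for all }X\in\X,
\]
where $V$ is the restriction of $U$ to the partition. If the rates of $V$ do not factor, Lemmas \ref{le:finite} and \ref{le:three} show that $n=3$ and $U$ is an exchange functional. If they factor, $V$ has an admissible pair $((p_i),(r_i))$. Since $\E^{\delta_i}[X_-]=(\E^{\delta_i}[X])_-$, the pair $(\sum_ip_i\delta_i,\sum_ir_i\delta_i)$ represents $U$.
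\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:three}]
The characterizations follow from Lemma \ref{le:CE} and Proposition \ref{pr:class}. By the last part of the preceding proof, an exchange functional is an admissible duet expectile if $T_\pi$ is one. The converse follows by restriction to a partition separating the $\delta_i$. Lemmas \ref{le:finite} and \ref{le:three} now give the criterion \eqref{eq:cycle}. If $G=\{e_1,e_2,e_3\}$, then $K_\pi$ contains the nonnegative orthant and $T_\pi$ is monotone. Otherwise some $e_i$ is bad, and monotonicity fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ident}]
(i) If $P\ge0$, then $Q\ge0$ and $F$ is monotone, so Axiom \ref{ax:M} holds. Conversely, $\id_A\succsim0$ gives $P(A)=F(\id_A)\ge0$.

(ii) Let $A_n\downarrow\varnothing$. The limits $p=\lim P(A_n)$ and $r=\lim R(A_n)\ge0$ exist, because $P$ is a difference of nonnegative charges. We have
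\[
\lim_nF(m\id_{A_n}+\id_{A_n^c})=1-p+m_+\,p-m_-\,(p+r).
\]
If $P$ and $Q$ are countably additive, the limit is $1$, and Axiom \ref{ax:WMC} follows. Conversely, the axiom applied to each tail of $(A_n)$ shows that the limit is nonnegative for every $m$. Letting $m\to\pm\infty$ gives $p\ge0$ and $p+r\le0$. So $p=r=0$, and $P$, $R$ and $Q$ are countably additive.

(iii) Apply Lemma \ref{le:glue} with $k=3$.
\end{proof}

\subsection{Theorem \ref{th:DI} and the corollaries}

\begin{proof}[Proof of Theorem \ref{th:DI}]
\emph{Sufficiency.} Put $F(X)=\alpha\E^P[X_+]-(1-\alpha)\E^Q[X_-]$. Let $X\ge Y$ and $\p(X>Y)>0$. For some $\varepsilon>0$, one of the events $\{X_+-Y_+>\varepsilon\}$ and $\{Y_--X_->\varepsilon\}$ has positive $\p$-probability. Hence $F(X)>F(Y)$. It follows that the continuous function $y\mapsto F(X-y)$ has exactly one zero. This zero is strictly monotone and translation invariant in $X$, and hence $1$-Lipschitz. It is additive on disco acts, because $F$ is additive on acts that are negative on the same event. The three axioms follow.

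\emph{Necessity.} By Axioms \ref{ax:SM} and \ref{ax:C}, each act has a unique certainty equivalent $U(X)$, and $U$ is continuous and represents $\succsim$. Let $Y$ be non-constant, and put $c=U(Y)$ and $D=D_Y$. By Axiom \ref{ax:SM}, $0<\p(D)<1$, and every act $a\id_D+b\id_{D^c}$ with $a<b$ is disco with $Y$. The segment from $c-\varepsilon\id_D$ to $c+\varepsilon\id_{D^c}$ consists of such acts, and contains one indifferent to $Y$. Applying Axiom \ref{ax:DI} and letting $\varepsilon\downarrow0$, we get
\[
U(X+Y)=U(X+c)\quad\text{whenever $X$ is disco with $Y$}.
\]
Taking $X=m+\varepsilon\id_{D^c}$ and letting $\varepsilon\downarrow0$ gives $U(Y+m)=U(Y)+m$. Hence $U$ is additive on disco acts. By induction $U(kX)=kU(X)$ for positive integers $k$, so $U$ is positively homogeneous.

Consider a partition into $n\ge4$ cells of positive probability. We check that the restriction of $U$ to $\R^n$ is regular, with $G=\{e_1,\dots,e_n\}$ and $B=-G$. Properties (a) and (b) follow from strict monotonicity and from $U(x+te_i)/|t|\to U(\pm e_i)$ as $t\to\pm\infty$. For (c), let $x$ and $y$ be nonzero vectors as in its hypothesis. Choose $i$ with $x_i\ne0$, and define $t_\varepsilon$ by $U(x+\varepsilon y+t_\varepsilon e_i)=0$. By continuity and strict monotonicity, $t_\varepsilon\to0$ as $\varepsilon\downarrow0$. So for small $\varepsilon>0$, this perturbation of $x$ has the same signs as $x+y$. Perturb $y$ in the same way. The two perturbations are disco, so their sum has value zero, and $U(x+y)=0$ in the limit.

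By Lemma \ref{le:index}, the restriction has a unique index of the form $\E^P[x_+]-\E^{Q'}[x_-]$ with $P(\Omega)=1$, and all its weights are positive. These partitions are directed by refinement modulo null sets. By uniqueness, the weights define charges $P$ and $Q'$ on $\F$, which vanish exactly on the $\p$-null sets. Put $\alpha=1/(1+Q'(\Omega))$ and $Q=Q'/Q'(\Omega)$. Then $U=\ex_\alpha^{P,Q}$ on simple acts, and by continuity on $L^\infty(\p)$. Uniqueness on partitions gives uniqueness of the triple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:mono}]
Assume Axioms \ref{ax:M}, \ref{ax:C} and \ref{ax:DA}. If $1\sim0$, all integers are indifferent by Axiom \ref{ax:DA}, and then all acts are indifferent by Axiom \ref{ax:M}. So Axiom \ref{ax:ND} holds. Both directions now follow from Lemma \ref{le:CE}, Proposition \ref{pr:class}, Theorem \ref{th:three} and Proposition \ref{pr:ident}(i).
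\end{proof}

\begin{proof}[Proof of Corollary \ref{co:Linf}]
A preference on $L^\infty(\p)$ satisfying the three axioms induces one on $\X$ that satisfies Axioms \ref{ax:ND}, \ref{ax:C} and \ref{ax:DA}. Its null events are the $\p$-null sets, so its rank is at least four and Theorem \ref{th:main} applies. The numbers $P(A)$ and $-Q(A)$ have the signs of the certainty equivalents of $\id_A$ and $-\id_A$. Hence $P,Q\in\mathcal P(\p)$. Conversely, the sufficiency part of Theorem \ref{th:DI} gives Axioms \ref{ax:SM} and \ref{ax:C} and additivity on disco acts. Together with superadditivity, this gives Axiom \ref{ax:DA}. The last two assertions follow from Proposition \ref{pr:ident}.
\end{proof}

\subsection{Theorem \ref{th:AA}}

\begin{proof}[Proof of Theorem \ref{th:AA}]
Sufficiency follows from Axiom \ref{ax:DA} and positive homogeneity. For necessity, put $\Gamma=u(\mathcal C)$. All functionals in Corollary \ref{co:mono} are translation invariant, so we may shift $u$ and assume that $0$ is interior to $\Gamma$. Axiom \ref{ax:AADA} says that, for simple $\Gamma$-valued acts and $\lambda\in(0,1)$,
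\begin{equation}\label{eq:AA}
D_X=D_Y\ \text{ and }\ I(X')=I(X)\ \Longrightarrow\ I(\lambda X'+(1-\lambda)Y)\ge I(\lambda X+(1-\lambda)Y).
\end{equation}
Since constants are disco, for $c\in\Gamma$ we obtain
\begin{equation}\label{eq:const}
I(\lambda X+(1-\lambda)c)\ge\lambda I(X)+(1-\lambda)c.
\end{equation}

To reverse this inequality, we find acts $Y_\varepsilon\to c$ that are disco with $X$. If $D=D_X$ is empty, take $Y_\varepsilon=c$. Otherwise put $m=\max_DX$, $M=\max X$ and $W=m\id_D+M\id_{D^c}$. Then $m<I(X)\le I(W)$. For $\varepsilon\in(0,1)$, let $Y_\varepsilon=\varepsilon W+(1-\varepsilon)c$. By \eqref{eq:const} and monotonicity,
\[
\varepsilon m+(1-\varepsilon)c<I(Y_\varepsilon)\le\varepsilon M+(1-\varepsilon)c,
\]
so $D_{Y_\varepsilon}=D$. Apply \eqref{eq:AA} with $X'=I(X)$ and $Y=Y_\varepsilon$, and let $\varepsilon\downarrow0$. This gives equality in \eqref{eq:const}.

Consequently, for a simple real act $X$, the number $U(X)=I(\varepsilon X)/\varepsilon$ is the same for all small $\varepsilon>0$. The functional $U$ extends $I$. It is positively homogeneous, translation invariant and monotone, and hence $1$-Lipschitz. Let $U(X)=U(Y)=0$, and use \eqref{eq:AA} with $\lambda=1/2$ after scaling. The disco pair $(X,X)$, with $X'=Y$, gives $U(X+Y)\ge U(2X)=0$. If $X$ and $Y$ are disco, the choice $X'=0$ gives $U(X+Y)\le0$. So the continuous extension of $U$ to $\X$ is a monotone disco functional. Proposition \ref{pr:class}, Proposition \ref{pr:ident}(i) and Theorem \ref{th:three} complete the proof.
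\end{proof}

\section{Counter-examples}

\begin{example}[Continuity]
On $\R^n$ with $n\ge2$, the lexicographic order is strictly monotone. It satisfies Axiom \ref{ax:DA}, since indifference is equality, and it has no numerical representation. So Axiom \ref{ax:C} cannot be dropped.
\end{example}

\begin{example}[Non-degeneracy]\label{ex:ND}
If $1\prec0$, define $X\succsim'Y$ by $-X\succsim-Y$. This preserves Axioms \ref{ax:C} and \ref{ax:DA}, and our theorems apply to $\succsim'$. If $1\sim0$, Step 1 in the proof of Lemma \ref{le:CE} shows that all constants are indifferent, so each $D_X$ is $\varnothing$ or $\Omega$. Other preferences then occur. For instance, $x\mapsto(x_1-x_2)_+$ represents a continuous, disco-averse preference on $\R^n$.
\end{example}

\begin{example}[Finite additivity]
Let $L^\infty(\p)$ be infinite-dimensional. There is a probability charge $\mu$ that vanishes on the $\p$-null sets and is not countably additive. With $P=Q=(\p+\mu)/2$ and $\alpha\le1/2$, Axioms \ref{ax:SM}, \ref{ax:C} and \ref{ax:DA} hold, but Axiom \ref{ax:WMC} fails.
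\end{example}

\begin{example}[Algebras of events]
Lemma \ref{le:glue} uses countable unions, and this is necessary. Let $\F$ be the algebra of finite and cofinite subsets of $\mathbb N$. A simple act $X$ is eventually equal to a constant $X(\infty)$. Let $U(X)$ be the solution $y\le X(\infty)$ of
\[
y=X(\infty)-\sum_{k\in\mathbb N}(y-X(k))_+ .
\]
On every partition, $U$ is a monotone admissible duet expectile. So Axioms \ref{ax:ND}, \ref{ax:M}, \ref{ax:C} and \ref{ax:DA} hold on simple acts. By Lemma \ref{le:finite}, a representing pair would have $R(\{k\})=1$ for every $k$, which no charge does.
\end{example}

\end{document}
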